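# Tight spectral approximation bounds for graph partitioning and Quadratic IPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Sinop approximate Quadratic Integer Programs with positive semidefinite objectives within $(1+\varepsilon)/\lambda$ in time $n^{O(r/\varepsilon^2)}$. Here $\lambda=\min\{1,\lambda_{r+1}\}$, and $\lambda_{r+1}$ is the $(r+1)$-th smallest normalized eigenvalue of the objective. We obtain this ratio in time $O(1/\varepsilon)^{r/2}\,\mathrm{poly}(n,1/\varepsilon)$. At an extra cost depending only on $\varepsilon$, we obtain it for Minimum Bisection with *exact* balance. Under standard hypotheses the ratio is optimal for both problems.

For other problems we improve the ratio itself. For Minimum Uncut we beat $1/\lambda$ for every $\lambda<1$. Assuming the Unique Games Conjecture, we show that the best ratio is $\frac{2\sqrt2}{\pi\sqrt\lambda}+O(\sqrt\lambda)$. For Sparsest Cut with arbitrary demands we achieve $O(1/\sqrt\lambda)$.

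For Unique Games with $k$ labels we replace $1+2/\lambda$ by the smaller of $(1+\varepsilon)(1+\sqrt{1-\lambda})/\lambda$ and $O(\sqrt{(\log k)/\lambda})$. Under the same conjecture, this has the optimal order for all $k$ and $\lambda$.

## 1 Introduction

Many partitioning problems ask to minimize $x^TAx$ over Boolean vectors $x$ subject to linear constraints, where $A$ is positive semidefinite (PSD). Let $D=\operatorname{diag}(A)$, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $D^{-1/2}AD^{-1/2}$. Throughout,
$$r\ge1,\qquad 0<\lambda\le\min\{1,\lambda_{r+1}\},\qquad 0<\varepsilon\le1/4 .$$

The main theorem of Guruswami and Sinop [GS11, GS13] gives ratio $(1+\varepsilon)/\lambda$ in time $n^{O(r/\varepsilon^2)}$. Their faster solver [GS12a] takes time $2^{O(r/\varepsilon^3)}n^{O(1/\varepsilon)}$. The constraints hold only in expectation, so a bisection may be unbalanced by about $\sqrt n$ vertices. We ask how far the running time, the imbalance and the ratio can be improved.

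### 1.1 Summary of results

Write $\mathrm{poly}$ for a polynomial in the input length and $1/\varepsilon$, and put $\mathsf T=O(1/\varepsilon)^{r/2}\cdot\mathrm{poly}$.

**Theorem 1.1 (Quadratic IPs).** *Let $\mathrm{OPT}$ be the minimum of $x^TAx$ over $x\in\{0,1\}^n$ subject to linear constraints. The following can be found deterministically.*

*(a) In time $\mathsf T$: a product distribution whose mean satisfies the constraints and whose expected cost is at most $\frac{1+\varepsilon}{\lambda}\mathrm{OPT}$.*

*(b) For the constraint $\sum_ux_u=\mu$, in time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\,\mathsf T$: an exactly feasible $x$ of cost at most $\frac{1+\varepsilon}{\lambda}\mathrm{OPT}$.*

*(c) For the constraint $b^Tx=\mu>0$ with $b\ge0$, in time $2^{O(\varepsilon^{-3}\log(1/\varepsilon))}\,\mathsf T$: an $x$ with $b^Tx=(1\pm\varepsilon)\mu$ and cost at most $\frac{1+\varepsilon}{\lambda}\mathrm{OPT}$.*

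Part (a) extends to variables with $k$ labels (Remark 5.1). When $A$ is a Laplacian, part (b) covers Minimum Bisection, Uniform Sparsest Cut and Edge Expansion. Part (c) covers Small Set Expansion, Conductance and Normalized Cut.

The next theorem involves the function
$$\alpha(\lambda)=\frac{2\arccos(1-\lambda)}{\pi\lambda}=\frac{2\sqrt2}{\pi\sqrt\lambda}+O(\sqrt\lambda).$$
For Minimum Uncut, $A$ is the signless Laplacian, as in [GS13]. For Sparsest Cut it is the Laplacian of the capacity graph.

**Theorem 1.2 (Cut problems).** *Randomized algorithms achieve the following ratios.*

*(a) For Minimum Uncut with $\lambda\le0.3$: $(1+\varepsilon)\big(\alpha(\lambda)+\min\{1,9\sqrt\lambda\}\big)$, in time $\mathsf T$.*

*(b) For Minimum Uncut with any fixed $\lambda<1$: a constant strictly below $1/\lambda$, in time $2^{O_\lambda(r)}\mathrm{poly}$.*

*(c) For Sparsest Cut with arbitrary demands and $\lambda\le0.3$: $1.14\,(\alpha(\lambda)+3)$, in time $2^{O(r)}\mathrm{poly}$.*

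For Unique Games, $A$ is the Laplacian of the constraint graph, and the cost is the weight of violated constraints. The ratio $1+(2+\varepsilon)/\lambda$ of [GS13] is about $3$ at $\lambda=1$, where the next theorem gives $1+\varepsilon$.

**Theorem 1.3 (Unique Games).** *With $k\ge2$ labels, randomized algorithms achieve*

*(a) ratio $(1+\varepsilon)(1+\sqrt{1-\lambda})/\lambda$ in time $(nk)^{O(r\varepsilon^{-4}\log(1/\varepsilon))}\mathrm{poly}$;*

*(b) ratio $O(\sqrt{(\log k)/\lambda})$ in time $(nk)^{O(r)}\mathrm{poly}$.*

Our lower bounds use the Exponential Time Hypothesis (ETH), the Small Set Expansion Hypothesis (SSEH) and the Unique Games Conjecture (UGC). A proof of the UGC has been announced [Ope26], but we keep it as a hypothesis.

**Theorem 1.4 (Lower bounds).** *Fix a rational $\lambda\in(0,1)$ and $\delta>0$. The following ratios are NP-hard on instances with $\lambda_3\ge\lambda$. Here $c_0>0$ is an absolute constant.*

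*(a) $1/\lambda-\delta$ for the labeled programs of Remark 5.1. For these programs, ETH also rules out replacing $\mathsf T$ by $(1/\varepsilon)^{o(r)}\mathrm{poly}$ in Theorem 1.1(a).*

*(b) $1/\lambda-\delta$ for Minimum Bisection, under SSEH.*

*(c) $\alpha(\lambda)-\delta$ for Minimum Uncut, under UGC.*

*(d) $c_0/\sqrt\lambda$ for Sparsest Cut, for arbitrarily small values of $\lambda$, under SSEH and Turing reductions.*

*(e) For Unique Games, under UGC: $1/\lambda-\delta$ for large $k$, and $c_0\min\{1/\lambda,\sqrt{(\log k)/\lambda}\}$ for every $k$ when $\lambda\le1/2$.*

Some gaps remain. We do not determine the lower-order term for Minimum Uncut or the constant for Sparsest Cut. We also do not know whether the factor $1+\sqrt{1-\lambda}$ is needed for Unique Games.

### 1.2 Related work

Enumerating the nonconvex directions of a quadratic program goes back to Vavasis [Vav92]. Eigenspace enumeration for Unique Games appears in [Kol10, ABS10]. Closest to Theorem 1.1(a) is the work of Anderson, Hopkins, Rajaraman and Steurer [AHRS25], who combine enumeration, a convex relaxation and independent rounding in time $(1/\varepsilon)^{O(r)}\mathrm{poly}$. Their error is additive, namely $\varepsilon$ times the total weight. A multiplicative guarantee needs a much finer net, and we show that a net of the same size suffices.

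On graphs of minimum degree $\Omega(n)$, Minimum Bisection has an approximation scheme [AKK99]. For the ratio problems on these graphs, Deguchi, Kawarabayashi and Mori [DKM26] obtain time $\mathrm{poly}+2^{\tilde O(\varepsilon^{-48})}$. Such graphs have $O(\varepsilon^{-2})$ eigenvalues below $1-\varepsilon$, so Theorem 1.1 gives time $2^{\tilde O(\varepsilon^{-3})}\mathrm{poly}$.

For Conductance and Normalized Cut, ratio $O(1/\sqrt\lambda)$ already follows from [GS13] and Cheeger's inequality. For general demands, the bound in [GS13] depends on generalized eigenvalues and is incomparable with ours. When $\lambda_1\ge\lambda$, the algorithm of [GW95] gives $\alpha(\lambda)$ for Minimum Uncut. Earlier algorithms for Unique Games under spectral assumptions include [AKK+08, MM10, BRS11].

### 1.3 Organization

Section 3 introduces our relaxation through Minimum Bisection, and Section 4 proves the main technical theorem. Sections 5 and 6 give the algorithms. Appendix A proves Theorem 1.4.

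## 2 Preliminaries

**Matrices.** We scale $A$ to have integer entries and assume $d_u=A_{uu}>0$. Put $\|y\|^2=\sum_ud_uy_u^2$. Unweighted Euclidean and Frobenius norms are written $|\cdot|$. Let $U$ be the span of the $r$ lowest eigenvectors of $D^{-1}A$, and let $P$ be the projection onto $U$ that is orthogonal for $\|\cdot\|$. Then
$$\lambda\|y-Py\|^2\le y^TAy\qquad\text{for all }y.\tag{1}$$

**Graphs.** Graphs have no loops, but may have parallel edges. The weights are $C_{uv}\ge0$, and $\sum C_{uv}(\cdots)$ denotes a sum over edges. In graph problems $y^TAy=\sum C_{uv}(y_u-\sigma y_v)^2$, with $\sigma=1$ for the Laplacian and $\sigma=-1$ for the signless Laplacian.

**Cubes.** The *cube* is $\{0,1\}^n$ or $\{-1,1\}^n$, and its elements are *corners*. For $y$ in its convex hull, let $\nu(y)=\sum_ud_uy_u(1-y_u)$ or $\nu(y)=\sum_ud_u(1-y_u^2)$, respectively. A random corner with independent coordinates and mean $y$ has expected cost
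$$f(y)=y^TAy+\nu(y).$$

**Accuracy.** As is customary, we treat eigenvectors and optima of convex programs as exactly computable. We prove bounds with $1+O(\varepsilon)$ and leave the rescaling of $\varepsilon$ implicit.

**Theorem 2.1 (Column selection [GS12b]).** *Let $M$ be a real matrix and $r\le r'$. In polynomial time one can choose at most $r'$ columns so that the squared distances of all columns from their span sum to at most*
$$\frac{r'+1}{r'-r+1}\ \min_{\operatorname{rank}M'\le r}|M-M'|^2 .$$

### 2.1 Overview of the Algorithms

By (1), an optimal corner lies near $U$. Column selection shows that such corners form at most $4^r$ clusters at every scale. We can therefore guess the projection of the optimum on $U$, and the guess makes a natural relaxation convex.

Independent rounding of this relaxation pays for all of the variance $\nu(y)\lesssim\mathrm{OPT}/\lambda$. To do better, we fix the strongly biased variables by a random threshold. The remaining instance has weight $O(\mathrm{OPT}/\lambda)$, so Gaussian rounding loses only about $1/\sqrt\lambda$ on it.

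## 3 Case Study: Minimum Bisection

Let $A$ be a Laplacian and $x^*$ an optimal bisection. We would like to minimize $f(y)$ subject to $\sum_uy_u=n/2$, but $f$ is not convex. The following substitute works for every PSD matrix and both cubes.

**Definition 3.1.** A *guess* is a pair $(\eta,z)$ with $\eta>0$ and $z\in U$. It is *good* for a corner $x$ if
$$x^TAx\le\eta\le(1+\varepsilon)\,x^TAx\qquad\text{and}\qquad\lambda\|Px-z\|^2\le\varepsilon\eta .$$
Let $\mathcal K(\eta,z)$ be the set of $y$ in the convex hull of the cube with
$$y^TAy+\lambda\,\nu(y)+\lambda\|Py-z\|^2\le(1+\varepsilon)\eta .\tag{2}$$

**Lemma 3.2.** *The set $\mathcal K(\eta,z)$ is convex and contains every corner for which the guess is good. Each of its points satisfies $f(y)\le(1+\varepsilon)\eta/\lambda$.*

*Proof.* The quadratic part of the left side of (2) is
$$y^TAy-\lambda\|y\|^2+\lambda\|Py\|^2=y^TAy-\lambda\|y-Py\|^2,$$
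which is nonnegative by (1). The second claim holds because $\nu$ vanishes on corners. The third holds because $\lambda\le1$. ∎

Given a good guess for $x^*$, we can find $y\in\mathcal K(\eta,z)$ with $\sum_uy_u=n/2$. Independent rounding then gives a near-bisection of expected cost at most $(1+\varepsilon)^2\mathrm{OPT}/\lambda$. It remains to find the guess and to remove the imbalance.

## 4 Finding a Good Guess by Column Selection

**Lemma 4.1.** *Let $X$ be a set of corners, each within distance $R$ of $U$, whose pairwise distances exceed $4R$. Then $X$ has at most $4^r$ elements.*

*Proof.* Let $N$ be the size of $X$. The matrix with rows $D^{1/2}x$, for $x\in X$, is within squared Frobenius distance $NR^2$ of a matrix of rank at most $r$. Apply Theorem 2.1 with $r'=2r-1$. It gives a set $S$ of at most $2r-1$ coordinates and a linear map $\Theta$ with
$$\sum_{x\in X}\|x-\Theta(x_S)\|^2\le2NR^2 .$$
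At least $N/2$ corners of $X$ satisfy $\|x-\Theta(x_S)\|\le2R$. No two of them have the same restriction $x_S$, since they would then be within distance $4R$. Hence $N/2\le2^{2r-1}$. ∎

**Lemma 4.2.** *Given $R\ge1/3$, in time $\mathsf T$ we can list points of $U$ such that, for every corner $x$ within distance $R$ of $U$, some listed $z$ has $\|Px-z\|\le\sqrt\varepsilon R$.*

*Proof.* For $t\ge1$, a ball of radius $ts$ in $U$ has an efficiently enumerable $s$-net of size $O(t)^r$. To see this, take a cubic lattice of side $2s/\sqrt r$ and compare volumes.

Let $X$ be the set of corners within distance $R$ of $U$. For $s=2^jR$, with $j$ decreasing to $0$, we build a set $Z_s\subset U$ of at most $4^r$ points. It will have the property that $Px$ is within $13s$ of $Z_s$ for all $x\in X$. We start with $Z_s=\{0\}$ at the smallest such scale $s\ge\|\mathbf 1\|$. Given $Z_{2s}$, we proceed as follows.

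1. Take an $s$-net of the ball of radius $26s$ around each point of $Z_{2s}$.
2. Discard every net point whose nearest corner is more than $2s$ away. The nearest corner is found coordinatewise.
3. Let $Z_s$ be a maximal set of surviving points with pairwise distances above $12s$.

For $x\in X$, some net point $z$ is within $s$ of $Px$. It survives, because $\|x-z\|\le R+s\le2s$. So $Px$ is within $13s$ of $Z_s$.

The corners nearest to the points of $Z_s$ are within $2s$ of $U$ and more than $8s$ apart. By Lemma 4.1 there are at most $4^r$ of them.

Each scale takes time $2^{O(r)}\mathrm{poly}$, and there are polynomially many scales. Finally, we output a $\sqrt\varepsilon R$-net of the ball of radius $13R$ around each point of $Z_R$. ∎

**Theorem 4.3 (Main technical theorem).** *In time $\mathsf T$ we can list all corners of cost zero, together with a set of guesses that includes a good guess for every other corner.*

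*Proof.* A positive cost lies between $1$ and $\sum_{u,v}|A_{uv}|$. Let $\eta$ range over the powers of $1+\varepsilon$ covering this interval, and apply Lemma 4.2 with $R^2=\eta/\lambda$. By (1), every corner of cost at most $\eta$ is within $R$ of $U$.

Corners of cost zero lie in $U$. Apply Lemma 4.2 with $R=1/3$. Since $d_u\ge1$, each such corner is the corner nearest to a listed point. ∎

From now on we assume that the optimum $x^*$ has positive cost. Each algorithm that uses a guess tries all of them and keeps the best outcome, so we analyze only a good one.

## 5 Algorithms Based on Independent Rounding

### 5.1 Quadratic Integer Programming

*Proof of Theorem 1.1(a).* Let $Q$ be the polyhedron defined by the constraints. Find $y\in Q\cap\mathcal K(\eta,z)$ and apply Lemma 3.2. ∎

**Remark 5.1 (Labels).** Suppose the coordinates are pairs $(u,i)$, and the constraints include $\sum_ix_{u,i}=1$ for each $u$. Drawing one label per variable independently has expected cost
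$$f(y)-\sum_u\sum_{i\ne j}A_{(u,i),(u,j)}\,y_{u,i}\,y_{u,j}.$$
So part (a) holds for labelings whenever these within-variable entries of $A$ are nonnegative. The analysis of independent rounding in [GS13] implicitly takes them to be zero.

Parts (b) and (c) need two more tools. The first handles coordinates too heavy to be rounded independently. Guessing them directly would take time $n^{\Omega(1/\varepsilon)}$.

**Lemma 5.2.** *Let $(\eta,z)$ be good for a corner $x^*\in\{0,1\}^n$ that lies in a polyhedron $Q$. Let $H$ be a disjoint union of coordinate sets $H_1,\dots,H_\ell$, and let $x^0$ be a given corner that is constant on each $H_j$. Suppose $x^*$ and $x^0$ differ in at most $\kappa$ coordinates of $H$, where $\kappa\geq1$.*

*In time $2^\ell(\kappa/\varepsilon)^{O(\kappa)}\mathrm{poly}$ we can find $y\in Q$ and $y'\in[0,1]^n$ such that:*

- *$y'$ is integral on $H$ and equals $y$ outside $H$;*
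- *$y'$ and $y$ have the same sum on each $H_j$;*
- *$f(y')\le(1+O(\varepsilon))\,\eta/\lambda$.*

*Proof.* Call $u\in H$ a *flip* if $x^*_u\ne x^0_u$. Let $p_u=|y_u-x^0_u|$, which is an affine function of $y\in[0,1]^n$. Enumerate the numbers $k_j$ of flips in the sets $H_j$. There are at most $2^{\kappa+\ell}$ choices.

**Search.** We explore a tree whose nodes are sets $F\subseteq H$ of size at most $\kappa$, with root $\emptyset$. At node $F$, minimize $\sum_{u\in H\setminus F}p_u^2$ subject to
$$y\in Q\cap\mathcal K(\eta,z),\qquad\sum_{u\in H_j}p_u=k_j\ \text{ for all }j,\qquad p_u=1\ \text{ for }u\in F .$$
Abandon the node if this is infeasible, and stop the search if the minimum is at most $\varepsilon^2$. Otherwise, its children are the sets $F\cup\{u\}$ with $u\in H\setminus F$ and $p_u\ge\varepsilon^2/\kappa$. There are at most $\kappa^2/\varepsilon^2$ children, which gives the time bound.

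Suppose that the $k_j$ are correct and $F$ consists of flips. Then $x^*$ is feasible. If the search does not stop at $F$, first-order optimality in the direction of $x^*$ gives
$$\sum_{\text{flips }u\notin F}p_u\ \ge\sum_{u\in H\setminus F}p_u^2>\varepsilon^2 .$$
So some child also consists of flips. Once $F$ contains all flips, the minimum is zero. The search therefore stops at some $F$ and $y$, and there $p_u\le\varepsilon$ on $H\setminus F$.

**Sampling.** Let $k_j'=\sum_{u\in H_j\setminus F}p_u$, which is an integer. Make $k_j'$ independent draws from $H_j\setminus F$ with probabilities $p_u/k_j'$. If $u\in H\setminus F$ is drawn $N_u$ times, set $y'_u=x_u^0+(1-2x_u^0)N_u$. Set $y'_u=y_u$ elsewhere.

The sums on the $H_j$ are preserved, and $\mathbb E\,y'=y$. Each draw adds a signed coordinate vector. Bounding its covariance by its second moment shows that the covariance of $y'$ is at most $\operatorname{diag}(p_u)_{u\in H\setminus F}$ in the PSD order.

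Consider the nonnegative variable $Z=y'^TAy'+\sum_{u\notin H}d_uy_u(1-y_u)$. Since $p_u\le y_u(1-y_u)/(1-\varepsilon)$ on $H\setminus F$,
$$\mathbb E\,Z\le\frac{f(y)}{1-\varepsilon}\le B:=\frac{(1+\varepsilon)\eta}{(1-\varepsilon)\lambda}.$$
Let $N$ count the pairs of draws that coincide. Then $\mathbb E\,N\le\frac12\sum_{u\in H\setminus F}p_u^2\le\varepsilon^2/2$. The method of conditional expectations finds an outcome with $Z+2BN\le(1+\varepsilon^2)B$. This forces $N=0$, so $y'\in[0,1]^n$ and $f(y')=Z\le(1+\varepsilon^2)B$. ∎

The second tool is in the spirit of pipage rounding [AS04]. It uses a trace argument to find directions along which $f$ is almost concave.

**Lemma 5.3.** *Let $y\in[0,1]^n$ have an integer sum, and let $d_u\le\Delta$ on its fractional coordinates. In polynomial time we can find a corner $x$ with the same sum and*
$$x^TAx\le(1+\varepsilon)f(y)+O(\Delta\log(1/\varepsilon)).$$

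*Proof.* Suppose the current point has $t>0$ fractional coordinates. Its sum is an integer, so $t\ge2$. The corresponding principal submatrix of $D^{-1/2}AD^{-1/2}$ is PSD with trace $t$. Its compression to a hyperplane therefore has an eigenvalue at most $t/(t-1)$. This yields $h\ne0$, supported on the fractional coordinates, with
$$\sum_uh_u=0,\qquad h^TAh\le\frac t{t-1}\|h\|^2 .$$
The quadratic coefficient of $f+\theta\nu$ along $h$ is $h^TAh-(1+\theta)\|h\|^2$. It is nonpositive when $\theta\ge1/(t-1)$. In that case we can move along $h$ or $-h$ until another coordinate becomes integral, without increasing $f+\theta\nu$.

Let $J=\lceil1/\varepsilon\rceil+1$ and start with $\theta=1/(J-1)$, so that $f+\theta\nu\le(1+\varepsilon)f(y)$. Move whenever $\theta\ge1/(t-1)$. Otherwise $\theta=1/j$ for some $j\ge t$, and we raise it to $1/(j-1)$. At that moment $\nu\le j\Delta/4$, so $f+\theta\nu$ grows by at most $\Delta/(4(j-1))$. Summing over $2\le j<J$ proves the bound. ∎

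*Proof of Theorem 1.1(b).* Put $R^2=\eta/\lambda$, and let $x^0$ be the corner nearest to $z$. Then
$$\|x^0-x^*\|^2\le4\|x^*-z\|^2\le4(1+\varepsilon)R^2\le5R^2 .$$
Let $\Delta=\varepsilon R^2/\ln(1/\varepsilon)$ and $H=\{u:d_u>\Delta\}$. The two corners differ in at most $\kappa=\lceil5\varepsilon^{-1}\ln(1/\varepsilon)\rceil$ coordinates of $H$.

Split $H$ in two according to the value of $x^0$, and apply Lemma 5.2 with $Q=\{y:\sum_uy_u=\mu\}$. The resulting $y'$ has sum $\mu$, and its fractional coordinates lie outside $H$. Lemma 5.3 turns it into a feasible corner of cost $(1+O(\varepsilon))R^2$. ∎

*Proof of Theorem 1.1(c).* We use only that $\mu\le b^Tx^*\le(1+\varepsilon)\mu$. Let $Q$ impose these inequalities, and also $y_u=0$ whenever $b_u>(1+\varepsilon)\mu$.

Let $H=\{u:\varepsilon^3\mu<b_u\le(1+\varepsilon)\mu\}$. Split it into $O(\varepsilon^{-1}\log(1/\varepsilon))$ classes, on each of which $b$ varies by a factor of at most $1+\varepsilon$. Apply Lemma 5.2 with $x^0=0$ and $\kappa=\lceil2\varepsilon^{-3}\rceil$. We obtain $y'$ with
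$$f(y')\le B:=(1+O(\varepsilon))\eta/\lambda,\qquad\mu/(1+\varepsilon)\le b^Ty'\le(1+\varepsilon)^2\mu .$$
Under independent rounding of $y'$, the variance of $b^Tx$ is at most $2\varepsilon^3\mu^2$. Conditional expectations therefore find a corner with
$$x^TAx+2B\Big(\frac{b^Tx-b^Ty'}{\varepsilon\mu}\Big)^2\le(1+4\varepsilon)B\le2B .$$
Its cost is at most $(1+4\varepsilon)B$, and $|b^Tx-b^Ty'|\le\varepsilon\mu$. ∎

For Uniform Sparsest Cut and Edge Expansion, run (b) for every $\mu$. For Conductance and Normalized Cut, run (c) with $b=d$ and with $\mu$ ranging over powers of $1+\varepsilon$. When $\mu$ matches the lighter side of the optimal cut, the volumes of both sides are preserved within $1\pm O(\varepsilon)$.

### 5.2 Unique Games

Each edge $uv$ carries a permutation $\pi=\pi_{uv}$ of $[k]$. For this problem we use the Lasserre relaxation of [GS13], whose $\ell$-th level is solved in time $(nk)^{O(\ell)}\mathrm{poly}$. It provides a vector $X_S(\phi)$ for each labeling $\phi$ of each small set $S$, with $\sum_i|X_u(i)|^2=1$. Its value is
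$$\eta=\tfrac12\sum C_{uv}\sum_i|X_u(i)-X_v(\pi i)|^2\le\mathrm{OPT}.$$

Let $\Pi_S$ project onto the span of the vectors $X_S(\phi)$. We use two standard facts from [GS13], valid when $S$ has at most $\ell-2$ elements.

- $\Pi_S$ increases with $S$, and it fixes $X_u(i)$ for $u\in S$.
- Draw $\phi$ with probability $|X_S(\phi)|^2$. Conditioning on $\phi$ gives a distribution on the labels of each pair of vertices, with consistent marginals $y_{u,i}$. The probability it gives to $(i,j)$ has mean $\langle X_u(i),X_v(j)\rangle$. Moreover, $\mathbb E[y_{u,i}y_{v,j}]=\langle\Pi_SX_u(i),\Pi_SX_v(j)\rangle$, also for $u=v$.

Put $w_{u,i}=(I-\Pi_S)X_u(i)$, and define
$$\nu_S=\tfrac12\sum_ud_u\sum_i|w_{u,i}|^2,\qquad\Gamma_S=\sum C_{uv}\sum_i\langle w_{u,i},w_{v,\pi i}\rangle .$$
By the second fact, independent rounding of $y$ has expected cost $\eta+\Gamma_S$. Also,
$$0\le\nu_S-\Gamma_S=\tfrac12\sum C_{uv}\sum_i|w_{u,i}-w_{v,\pi i}|^2\le\eta .\tag{3}$$
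If $\nu_S=0$, the expected cost is $\eta$ and we are done. So we assume $\nu_S>0$.

**Lemma 5.4.** *For $0<\delta\le1$, we can add $O(r/\delta)$ vertices to $S$ to obtain a set $S'$ with*
$$\nu_{S'}\le\frac{1+\delta}\lambda\Big(\nu_S-\frac{\Gamma_S^2}{\nu_S}\Big)\le\frac{4\eta}\lambda .$$

*Proof.* Let $W_u$ have columns $w_{u,i}$, and put $Y_u=(W_uW_u^T)^{1/2}$. For orthogonal columns, this is the embedding of [GS13]. We have $|Y_u|=|W_u|$, and $W_u=Y_uO_u$ for a contraction $O_u$. Hölder's inequality for Schatten norms gives
$$\Big|\sum_i\langle w_{u,i},w_{v,\pi i}\rangle\Big|\le|Y_uY_v|_{S_1}\le|Y_u^{1/2}|_{S_4}\,|Y_u^{1/2}Y_v^{1/2}|_{S_2}\,|Y_v^{1/2}|_{S_4}=\sqrt{|Y_u||Y_v|\langle Y_u,Y_v\rangle}.$$
(This is the known comparison between fidelity and affinity of quantum states.) By Cauchy–Schwarz, $\Gamma_S^2\le\nu_S\sum C_{uv}\langle Y_u,Y_v\rangle$. Therefore
$$E:=\tfrac12\sum C_{uv}|Y_u-Y_v|^2\le\nu_S-\Gamma_S^2/\nu_S .$$

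View each $Y_u$ as a vector, and apply (1) to each of its entries as a function of $u$. This shows that the matrix with columns $\sqrt{d_u}\,Y_u$ is within squared distance $2E/\lambda$ of a matrix of rank at most $r$. Theorem 2.1 gives a set $S_0$ of $O(r/\delta)$ vertices with
$$\sum_ud_u\operatorname{dist}\big(Y_u,\operatorname{span}\{Y_v:v\in S_0\}\big)^2\le2(1+\delta)E/\lambda .$$

Let $S'=S\cup S_0$. The linear contraction $Y\mapsto(I-\Pi_{S'})Y$ kills $Y_v$ for $v\in S_0$. It maps $Y_u$ to a matrix of squared norm $\sum_i|(I-\Pi_{S'})X_u(i)|^2$. So the left side above is at least $2\nu_{S'}$, which proves the first inequality.

For the second, (3) gives $\nu_S-\Gamma_S^2/\nu_S=(\nu_S-\Gamma_S)(1+\Gamma_S/\nu_S)\le2\eta$. ∎

*Proof of Theorem 1.3(a).* Let $\rho=\sqrt{1-\lambda}$ and
$$\Lambda=\frac1{(1-\varepsilon)(1-\rho)}=\frac{1+\rho}{(1-\varepsilon)\lambda}.$$
Start with $S=\emptyset$, and apply Lemma 5.4 with $\delta=\varepsilon^2/2$ as long as $\eta+\Gamma_S>\Lambda\eta$. While this condition holds, (3) gives
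$$\frac{\Gamma_S}{\nu_S}\ge\frac{\Gamma_S}{\eta+\Gamma_S}\ge1-\frac1\Lambda=\rho+\varepsilon(1-\rho).$$
Consequently
$$1-\Gamma_S^2/\nu_S^2\le(1-\varepsilon)(1-\rho)\big(1+\rho+\varepsilon(1-\rho)\big)\le(1-\varepsilon^2)\lambda .$$
So each step multiplies $\nu_S$ by at most $1-\varepsilon^2/2$.

After the first step, $\nu_S\le4\Lambda\eta$. While the process continues, $\nu_S\ge\Gamma_S>(\Lambda-1)\eta\ge\varepsilon\Lambda\eta$. It therefore stops within $O(\varepsilon^{-2}\log(1/\varepsilon))$ steps, each of which adds $O(r/\varepsilon^2)$ vertices. Independent rounding then costs at most $\Lambda\eta$ in expectation. ∎

## 6 Algorithms Based on Threshold Rounding

### 6.1 The Rounding Scheme

We now use the cube $\{-1,1\}^n$. Given a guess, we seek unit vectors $X_0,X_1,\dots,X_n$ such that, with $m_u=\langle X_0,X_u\rangle$ and $c_{uv}=1-\sigma\langle X_u,X_v\rangle$,
$$m\in\mathcal K(\eta,z),\qquad2\sum C_{uv}c_{uv}\le\eta,\qquad|m_u-\sigma m_v|\le c_{uv}\ \text{ on every edge}.\tag{4}$$
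These constraints are convex in the Gram matrix. For a good guess, $X_u=x_u^*X_0$ satisfies them.

Write $X_u=m_uX_0+s_uw_u$, where $s_u=\sqrt{1-m_u^2}$ and $w_u\perp X_0$ is a unit vector. Put $s_{uv}=\min\{s_u,s_v\}$. By (2),
$$2\sum C_{uv}s_{uv}^2\le\nu(m)\le(1+\varepsilon)\eta/\lambda .\tag{5}$$

Let $q$ be an odd increasing function on $[-1,1]$ with $q(1)=1$. The scheme combines a threshold partial assignment, as in [Tre12], with hyperplane rounding [GW95].

1. Choose $\tau\in[0,1]$ uniformly. If $|q(m_u)|>\tau$, call $u$ *decided* and set $x_u=\operatorname{sgn}m_u$.
2. Choose a standard Gaussian vector $g$. Set $x_u=\operatorname{sgn}\langle g,w_u\rangle$ for every undecided $u$.

To analyze a single pair $u,v$, we may assume $\sigma=1$, by negating $X_v$ and $x_v$ if necessary. Abbreviate $c=c_{uv}$, $s=s_{uv}$, $t=\langle w_u,w_v\rangle$ and $a=\max\{|m_u|,|m_v|\}$, so that $s^2=1-a^2$.

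**Lemma 6.1.** *We have $s^2(1-t)\le c$ and*
$$1-\mathbb E\,x_ux_v=|q(m_u)-q(m_v)|+(1-q(a))\,\tfrac2\pi\arccos t .$$

*Proof.* Since $m_um_v+s_us_v\le1$, we have $c=1-m_um_v-s_us_vt\ge s_us_v(1-t)\ge s^2(1-t)$.

Say $|m_u|\le|m_v|$. With probability $q(|m_u|)$ both vertices are decided, and $1-x_ux_v$ is $0$ or $2$ according as their signs agree or not. With probability $q(a)-q(|m_u|)$ exactly one is decided, and the conditional mean is $1$. These two contributions sum to $|q(m_u)-q(m_v)|$. Otherwise the hyperplane separates the pair with probability $(\arccos t)/\pi$. ∎

Let $\vartheta=\arccos(1-\lambda)$, $\gamma=2/(\pi\sin\vartheta)$ and $\beta=\lambda(\alpha(\lambda)-\gamma)$.

**Claim 6.2.** *If $\lambda\le0.3$, then $\frac2\pi\arccos t\le\beta+\gamma(1-t)$ on $[-1,1]$. In particular, $\beta\ge0$.*

*Proof.* The right side is the tangent at $t=1-\lambda$. Since $\arccos$ is concave on $[0,1]$ and convex on $[-1,0]$, it suffices to check $t=-1$. There the claim reads $\vartheta+\cot(\vartheta/2)\ge\pi$. The left side decreases on $(0,\pi/2)$, and at $\lambda=0.3$ it exceeds $0.79+2.38$. ∎

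### 6.2 Minimum Uncut

*Proof of Theorem 1.2(a).* Put $\xi=4/(4+\gamma)$ and $q(m)=\xi m+(1-\xi)m|m|$. On an edge, (4) gives
$$|q(m_u)-q(m_v)|\le(\xi+2(1-\xi)a)\,c .$$
Also, $1-q(a)=s^2\big(1-\frac{\xi a}{1+a}\big)\le s^2(1-\xi a/2)$. By Lemma 6.1 and Claim 6.2,
$$1-\mathbb E\,x_ux_v\le(\xi+2(1-\xi)a)c+\beta s^2+\gamma(1-\xi a/2)c=(\gamma+\xi)c+\beta s^2 .$$
The terms in $a$ cancel by the choice of $\xi$. Multiply by $2C_{uv}$, sum over edges, and use (4) and (5):
$$\mathbb E\,x^TAx\le(1+\varepsilon)(\gamma+\xi+\beta/\lambda)\,\eta=(1+\varepsilon)(\alpha(\lambda)+\xi)\,\eta .$$
Finally, $\xi\le1$ and $\xi\le4/\gamma=2\pi\sin\vartheta\le2\pi\sqrt{2\lambda}<9\sqrt\lambda$. ∎

*Proof of Theorem 1.2(b).* Let $B=(1+\varepsilon)\eta/\lambda$ and $M=m^TAm$, so that $M/\lambda+\nu(m)\le B$. Independent rounding has expected cost
$$M+\nu(m)\le B-(1/\lambda-1)M .\tag{6}$$

For a second solution, run step 1 with $q(m)=2m-m|m|$. Let $W$ be the weight of the subgraph induced by the undecided vertices. Since $1-q(a)\le s^2$, (5) gives $\mathbb E[2W]\le B$.

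On this subgraph the optimum is at most $\eta$, and a greedy cut costs at most $2W$. (The cost $x^TAx$ is four times the uncut weight.) Charikar and Wirth [CW04] cut a fraction $\frac12+\Omega(\delta/\log(1/\delta))$ of the weight whenever a fraction $\frac12+\delta$ can be cut. Put $\lambda'=(1+\lambda)/2$. If $\eta\le2\lambda'W$, their cut costs at most $2(1-\theta)W$, for some $\theta=\theta(\lambda)\in(0,1)$.

In all cases, the better of the two cuts costs at most $2(1-\theta)W+\theta\eta/\lambda'$. Its expectation is at most $(1-\theta')B$, where $\theta'=\theta(1-\lambda/\lambda')>0$.

Negate this cut with probability $1/2$. As in Lemma 6.1, the other edges contribute $2\sum C_{uv}|q(m_u)-q(\sigma m_v)|$. Put $\Delta_{uv}=|m_u-\sigma m_v|$. Between $m_u$ and $\sigma m_v$ we have $q'\le2(s_{uv}+\Delta_{uv})$. By Cauchy–Schwarz and (5), these edges contribute at most
$$4\sqrt{MB/2}+4M\le7\sqrt{MB}.$$

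If $M\le(\theta'/14)^2B$, the second solution has expected cost at most $(1-\theta'/2)B$. Otherwise (6) saves a fraction of $B$ that depends only on $\lambda$. It remains to take $\varepsilon$ small in terms of $\lambda$. ∎

### 6.3 Sparsest Cut

Given demands $h_{uv}\ge0$, put $\operatorname{dem}(x)=\sum_{u<v}h_{uv}(x_u-x_v)^2$. Let $x^*$ minimize $x^TAx/\operatorname{dem}(x)$, and let $\Phi$ be the minimum.

*Proof of Theorem 1.2(c).* Enumerate the largest demand $h^*$ separated by $x^*$, and require $X_u=X_v$ whenever $h_{uv}>h^*$. Subject to this and (4), maximize $2\sum h_{uv}c_{uv}$. The maximum is at least $\operatorname{dem}(x^*)$.

With probability $1/2$, run the scheme with $q(m)=m|m|$. Otherwise set $x_u=\operatorname{sgn}(m_u-\tau)$ for a uniform $\tau\in[-1,1]$. For every pair,
$$\mathbb E(x_u-x_v)^2=|m_u-m_v|+|q(m_u)-q(m_v)|+s^2\,\tfrac2\pi\arccos t .\tag{7}$$
On an edge this is at most $(3+\gamma)c+\beta s^2$. Hence
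$$\mathbb E\,x^TAx\le\tfrac12(1+\varepsilon)(\alpha(\lambda)+3)\,\eta .$$

For an arbitrary pair with $|m_u|\le|m_v|$,
$$c=s^2(1-t)+m_v(m_v-m_u)-ts_v(s_u-s_v).$$
The last term is at most $s_u^2-s_v^2=m_v^2-m_u^2\le|q(m_u)-q(m_v)|$. Since $\frac2\pi\arccos t\ge0.878(1-t)$ [GW95], the right side of (7) is at least $0.878c$. Hence $\mathbb E\operatorname{dem}(x)\ge0.439\operatorname{dem}(x^*)$.

Take $\varepsilon$ to be a small absolute constant, and let
$$Z=1.14(\alpha(\lambda)+3)\,\Phi\operatorname{dem}(x)-x^TAx .$$
As $1.14\cdot0.439>1/2$, we have $\mathbb E\,Z=\Omega((\alpha(\lambda)+3)\eta)$. Equal vectors are never separated, so $\operatorname{dem}(x)\le n^2\operatorname{dem}(x^*)$, and thus $Z\le O(n^2)\,\mathbb E\,Z$ always. Therefore $Z>0$ with probability $\Omega(n^{-2})$, and repetition finds the required cut. ∎

### 6.4 Unique Games with Few Labels

*Proof of Theorem 1.3(b).* We return to the notation of Section 5.2. One application of Lemma 5.4 gives a set $S$ of $O(r)$ vertices with
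$$\mathbb E\sum_ud_u\Big(1-\sum_iy_{u,i}^2\Big)=2\nu_S\le8\eta/\lambda .$$
Choose $\tau\in[1/2,3/4]$ uniformly, and give $u$ the label $i$ if $y_{u,i}>\tau$. An unlabeled vertex has $\sum_iy_{u,i}^2\le3/4$. So the unlabeled vertices induce a subgraph whose weight $W$ satisfies $\mathbb E\,W\le16\eta/\lambda$.

Suppose the conditional distribution on an edge violates it with probability $e$. Then $\sum_i|y_{u,i}-y_{v,\pi i}|\le2e$. An edge with a labeled endpoint is satisfied unless $\tau$ separates some $y_{u,i}$ from $y_{v,\pi i}$, which has probability at most $8e$. Such edges therefore cost at most $8\eta$ in expectation.

The algorithm of [CMM06] violates a fraction $O(\sqrt{\delta\log k})$ of the weight when the optimum violates a fraction $\delta$. On the unlabeled subgraph it costs $O(\sqrt{W\cdot\mathrm{OPT}\log k})$. Jensen's inequality completes the proof. ∎

## A Proof of the Lower Bounds

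Below, $\zeta>0$ is an arbitrarily small constant.

### A.1 Quadratic IPs

**The ratio.** Consider Label Cover with edge set $E$ and maps $\pi_{uv}:[k]\to[k]$. It is NP-hard to distinguish satisfiable instances from those of value at most $\zeta$ [Raz98]. Define
$$x^TBx=\sum_{uv\in E}\sum_j\Big(\sum_{i:\pi_{uv}(i)=j}x_{u,i}-x_{v,j}\Big)^2,\qquad A=(1-\lambda)B+\lambda\operatorname{diag}(B).$$
Then $\lambda_1\ge\lambda$, and the within-variable entries of $A$ are nonnegative. A labeling that violates a fraction $\theta$ of the edges costs $2|E|(\lambda+(1-\lambda)\theta)$. The gap is therefore at least $(1-\zeta)/\lambda$.

**The running time.** Under ETH, $\kappa$-Clique on $N$ vertices has no algorithm running in time $F(\kappa)N^{o(\kappa)}$, for any function $F$ [CHKX06]. Assign to the vertices $p$ rational unit vectors $\omega_p\in\mathbb R^2$ at pairwise distance at least $N^{-O(1)}$.

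Create one variable for each pair $i<j$ in $[\kappa]$, whose labels are the ordered edges $(p,p')$. To this label associate the vector in $(\mathbb R^2)^\kappa$ with $\omega_p$ in block $i$, $\omega_{p'}$ in block $j$, and zeros elsewhere. Let $G$ be the Gram matrix of these vectors, and let $J$ be block diagonal with an all-ones block for each variable. Set
$$A=tI-G+2J,\qquad t=\operatorname{Tr}G .$$
This matrix is PSD, has diagonal $t$, and has nonnegative within-variable entries. Since $\operatorname{rank}G\le2\kappa$, it has $\lambda_{2\kappa+1}\ge1$.

A labeling costs $(t+2)\binom\kappa2$ minus the squared length of the sum of its vectors. That squared length equals $\kappa(\kappa-1)^2$ if the labels describe a clique. Otherwise it is smaller by at least $N^{-O(1)}$. So an algorithm for $r=2\kappa$, $\lambda=1$ and $\varepsilon=N^{-O(1)}$ decides $\kappa$-Clique. ∎

### A.2 Minimum Bisection

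SSEH [RST12] provides $\delta_0\in(0,\zeta]$ for which the following is NP-hard. Given a weighted graph $G$ on $n$ vertices with all degrees $1$, and $s_0=\delta_0n$, distinguish these cases:

- some set of size $s_0$ has cut weight at most $\zeta s_0$;
- every set of size $s_0$ has cut weight at least $(1-\zeta)s_0$.

Let $G_1=(1-\lambda)G+\lambda K$, where $K$ is the complete graph with weights $1/(n-1)$. Add a disjoint clique on $n-2s_0$ vertices. The union has $\lambda_3\ge\lambda$. In the first case, the sparse set together with the clique is a bisection of weight at most $(\lambda+\zeta)s_0$.

Now consider the second case. Each side of a bisection has $n-s_0$ vertices. So it splits $G_1$ into two parts, the smaller of which, $S$, has size $s\in[s_0,n/2]$. If $s\ge2s_0/\lambda$, then $\lambda K$ alone contributes at least $s_0$.

Otherwise, a random subset of $S$ of size $s_0$ contains each pair with probability at least $\frac12(s_0/s)^2$. Averaging the internal weight of this subset gives
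$$s-\operatorname{cut}_G(S)\le2\zeta s^2/s_0\le4\zeta s/\lambda .$$
Also $\operatorname{cut}_K(S)\ge(1-2\zeta/\lambda)s$. Hence every bisection has weight at least $(1-4\zeta/\lambda)s_0$. ∎

### A.3 Minimum Uncut

Fix $\rho\in(0,1)$. Under UGC, the Max-Cut reduction of [KKMO07, MOO10] makes it NP-hard to distinguish an uncut fraction at most $(1-\rho)/2+\zeta$ from one at least $(\arccos\rho)/\pi-\zeta$.

The normalized adjacency operator of its output is $E^*T_{-\rho}E$. Here $E$ averages the permuted long codes of the neighbors of a vertex, and so is a contraction. The noise operator $T_{-\rho}$ on $\{-1,1\}^k$ has eigenvalues $(-\rho)^j\ge-\rho$. Hence the normalized signless Laplacian has $\lambda_1\ge1-\rho$.

Loops carry at most a fraction $((1+\rho)/2)^k$ of each degree, and $k$ may be taken arbitrarily large. Deleting them changes these bounds by an arbitrarily small amount. Taking $\rho$ slightly below $1-\lambda$ gives the gap $\alpha(\lambda)-\delta$. ∎

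### A.4 Sparsest Cut

Normalize the total volume to $1$. Under SSEH, for arbitrarily small $\theta$, it is NP-hard to distinguish the following cases [RST12]:

- some set of volume $1/2$ has cut weight $O(\theta)$;
- every set of volume in $(1/10,9/10)$ has cut weight $\Omega(\sqrt\theta)$.

Suppose ratio $\Lambda$ is achievable when $\lambda_2\ge2\theta/5$. Maintain a vertex set $S$, initially all vertices. While $S$ has volume at least $4/5$, form the instance on $S$ with capacities $C_{uv}+\theta d_ud_v$ and demands $d_ud_v$. Its degrees are at most $2d_u$, so it has $\lambda_2\ge2\theta/5$.

In the first case this instance has sparsity $O(\theta)$. We thus find a cut whose lighter side $S'$ has boundary $O(\Lambda\theta)\operatorname{vol}(S')$ inside $S$. Remove $S'$ from $S$ and repeat.

At the end, the removed set has volume in $(1/5,3/5]$ and cut weight $O(\Lambda\theta)$. This distinguishes the two cases unless $\Lambda=\Omega(1/\sqrt\theta)$. ∎

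### A.5 Unique Games

Take an instance of total weight $1$ and multiply its weights by $1-\lambda$. For each pair $u\ne v$, add an arbitrary constraint of weight $\lambda d_ud_v/2$, where $d$ denotes the original degrees. The new graph has $\lambda_2\ge\lambda$, and the added weight is at most $\lambda$.

The UGC gap of $\zeta$ versus $1-\zeta$ is preserved on the original edges. Use all $k$ cyclic shifts, with equal weights, as the constraints on each added pair. Then every labeling violates a fraction $1-1/k$ of the added weight. By taking disjoint copies beforehand, we may assume this weight is at least $\lambda-\zeta$. The gap tends to $1/\lambda$ as $\zeta\to0$ and $k\to\infty$.

For fixed $k$ and $\lambda\le1/2$, start instead from the gap of $\lambda$ versus $\Omega(\min\{1,\sqrt{\lambda\log k}\})$, which is NP-hard under UGC [KKMO07, MOO10]. The construction raises the first value to at most $2\lambda$ and at most halves the second. ∎
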